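\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[square,authoryear,semicolon]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\T}{\mathsf{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\bool}{\kw{bool}}
\newcommand{\nat}{\kw{nat}}
\newcommand{\true}{\kw{true}}
\newcommand{\false}{\kw{false}}
\newcommand{\ev}{\kw{ev}}
\newcommand{\Gl}{\kw{Gl}}
\newcommand{\Root}{\kw{Root}}
\newcommand{\Space}{\kw{Space}}
\newcommand{\Str}{\kw{Str}}
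\newcommand{\Tot}{\kw{Tot}}
\newcommand{\refl}{\kw{refl}}
\newcommand{\steps}{\longmapsto}
\newcommand{\rz}{\Vdash}
\newcommand{\tm}[1]{\lceil #1\rceil}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\down}[1]{{\downarrow}#1}
\newcommand{\letin}[3]{\kw{let}\ #1=#2\ \kw{in}\ #3}

\title{Computational Directed Type Theory:\\Canonicity for Directed Univalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In directed type theory a type has \emph{arrows}, which need not be
invertible, as well as identifications. \emph{Directed univalence} asks for a
universe of spaces whose arrows are exactly the functions. This principle has
classical and constructive models and can be derived from postulates, but it
has lacked a type theory whose closed terms compute.

We construct such a theory by cubical realizability. Terms are run as untyped
programs containing names for points of two intervals, one for
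identifications and one for arrows. Spaces are defined by strengthening
covariance with a second lifting condition, which replaces the postulates and
the cobar construction of earlier treatments.

The main result is \emph{canonicity}: every closed boolean or natural number
evaluates to a constant and is judgmentally equal to it. The theory contains
homotopy type theory with a totally ordered interval and, in every universe,
a directed univalent subuniverse that satisfies the Segal and Rezk conditions.
\end{abstract}

\section{Introduction}

The aim of this paper is to make directed univalence compute. In the type
theory of \citet{rs}, an arrow in a type $X$ is a function from a directed
interval $\D$ to $X$, and an $\infty$-category is a type whose arrows compose.
The basic example ought to be the category $\Sp$ of spaces, a subuniverse in
which
\[ \hom_{\Sp}(A,B)\simeq(A\to B). \]
This equivalence makes constructions on $\Sp$ functorial, just as univalence
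makes them invariant under equivalence. To use it in a program, one must be
able to turn a function into an arrow, pass that arrow through arbitrary code,
transport along the result, and obtain an answer.

The principle is well understood semantically. \citet{crs} establish it for
simplicial objects in an $\infty$-topos. \citet{wl} give a constructive model
in bicubical sets, restricting to the types that are modal for the cobar
construction of \citet{cobar}. \citet{gwb,gwbcat} construct categories of
spaces and of categories within a modal type theory, from postulates that have
no computation rules. \citet{chs26} build constructive higher sheaf models for
related postulates. None of these works gives an operational semantics or a
canonicity theorem for directed univalence, as \citet{huber} and \citet{afh}
do for ordinary univalence.

We supply both, using the cubical realizability method of \citet{ahw}. Its
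central idea is to let programs inspect dimension names, so that evaluation
need not commute with substitution, and to recover coherence in the definition
of membership, which constrains all substitution instances of a program at
once. We prove the following (Theorems~\ref{thm:canonicity}
and~\ref{thm:main}).
\begin{center}
\textit{There is a type theory with univalent universes and a directed
univalent category of spaces\\ in which every closed boolean runs to true or
false, and is judgmentally equal to the result.}
\end{center}

Some questions remain. Like other computational type theories, ours is
extensional, and we make no claim about deciding its judgments. Totality of
the interval holds for a subuniverse of simplicial types, as in \citet{gwb},
rather than through the judgmental case splitting of \citet{rs}. We do not
treat higher inductive types, opposite categories, or the category of
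categories.

\section{Overview}\label{sec:overview}

Our theory $\T$ has two levels. Its primitive notion is that of a
\emph{pretype}, with an exact equality written $\equiv$. The pretypes include
an interval $\I$ for identifications and an interval $\D$ for arrows, which is
a distributive lattice. A \emph{type} is a pretype with a Kan composition
operation. Types satisfy the rules of homotopy type theory, and we write $=$
for identifications. Kan operations, univalence and directed univalence are
all programs built from a short list of primitives, and only those primitives
need a meaning explanation.

We use the following notions from \citet{rs}. For a type $X$, put
\[ \hom_X(a,b):=\textstyle\sum_{f:\D\to X}(f0=a)\times(f1=b),\qquad
   \Delta^2:=\{(i,j):\D\times\D\mid j\le i\}. \]
The type $X$ is \emph{Segal} if restriction to the edges $(i,0)$ and $(1,j)$
is an equivalence from $\Delta^2\to X$ to $\sum_{f,g:\D\to X}(f1=g0)$. The
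diagonal edge then defines composition. A Segal type is \emph{Rezk} if the
canonical map from $a=b$ to the type of arrows having a left and a right
inverse is an equivalence. A family $A$ over $\Gamma$ is \emph{covariant} if,
for every $\gamma:\D\to\Gamma$, evaluation
$\ev_0:(\prod_k A(\gamma k))\to A(\gamma0)$ is an equivalence. It then has a
\emph{transport} $\gamma_*:=\ev_1\circ\ev_0^{-1}$. A subuniverse $\mathcal C$
whose tautological family is covariant is \emph{directed univalent} if
transport is an equivalence $\hom_{\mathcal C}(A,B)\simeq(A\to B)$ for all
$A,B:\mathcal C$.

There are two obstacles to computing with these notions. The first is that
covariance concerns lines of types, whereas a subuniverse is a property of
single types. We bridge the gap with \emph{roots}. Evidence that $A$ is a space
is a program that can be run under a binder for a fresh name $x$, and that
then yields evidence about the whole line $\lambda x.A$. This generalizes the
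way cubical coercion inspects a type under a binder.

The second is that the proof of directed univalence needs an \emph{end point
principle}: a map of families over $\D$ that is invertible at $0$ and $1$ is
invertible everywhere. This is where \citet{wl} use the cobar construction and
\citet{gwb} use a postulate. We instead ask each line for a second piece of
evidence, which says, roughly, that transport from $i$ to $1$ can fail to be
invertible only where $i=0$. We call such families \emph{straight}. The end
point principle follows quickly, and the work is to show that the type formers
preserve straightness. Proposition~\ref{prop:largest} shows that the extra
condition is necessary.

\subsection*{Acknowledgements}

The treatment of evaluation and membership comes from \citet{ahw}, and
condition (R2) below is a form of the coherent expansion principle of
\citet{afh}. We combine it with the gluing argument of \citet{coquand} and
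\citet{chs22}. The reduction of Kan types to a few primitives is due to
\citet{op}, \citet{lops} and \citet{abchfl}, following \citet{cchm}. Roots are
the right adjoints used by \citet{lops}; \citet{wl} apply them to covariance,
and \citet{riley} studies their computation. The type $\Gl$, the deduction of
directed univalence and the Segal condition from an end point principle, and
the notion of simplicial type follow \citet{wl} and \citet{gwb}. What we add
is straightness with its closure properties, and the realizability
interpretation that yields canonicity.

\section{Programming language}\label{sec:language}

There are two sorts of names, \emph{path names} and \emph{directed names}. A
\emph{stage} $\Psi$ is a finite set of names. A \emph{path dimension} over
$\Psi$ is $0$, $1$, or a path name in $\Psi$. A \emph{directed dimension} is
an element of the free bounded distributive lattice on the directed names in
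$\Psi$. Equivalently it is a monotone boolean function of those names, and its
free names are the ones on which it depends.

A \emph{substitution} $\psi:\Psi'\to\Psi$ sends each name in $\Psi$ to a
dimension over $\Psi'$ of the same sort. Substitutions act on the right, and
$\psi\psi'$ means $\psi$ followed by $\psi'$. A \emph{vertex} of $\Psi$ is a
substitution $\Psi_0\to\Psi$, where $\Psi_0$ consists of the path names of
$\Psi$, that fixes those names and sends each directed name to $0$ or $1$.

\subsection{Terms}

We write $a$ for variables, $x$ for names, $p,q$ for dimensions, and $\bar n$
for numerals.
\begin{align*}
M::={}& a\mid\lambda a.M\mid M\,N\mid\langle M,N\rangle\mid\kw{fst}(M)\mid
  \kw{snd}(M)\mid\star\mid\true\mid\false\mid\kw{if}(M;N,N')\\
\mid{}& \bar n\mid\kw{suc}(M)\mid\kw{rec}(M;Z,F)\mid\kw{box}(M)\mid
  \kw{unbox}(M,F)\\
\mid{}& p\mid\kw{meet}(M,N)\mid\kw{join}(M,N)\mid\kw{eq}(M,N)\mid\letin xMN\\
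\mid{}& \kw{root}(F,M)\mid\kw{open}(x.M)\mid\kw{patch}(M)
\end{align*}
A \emph{program at $\Psi$} has no free variables and has its free names in
$\Psi$. We abbreviate $\lambda a.\letin xaM$ by $\langle x\rangle M$.

\subsection{Operational semantics}

The values are the abstractions, pairs, constants, dimensions, and programs
headed by $\kw{box}$ or $\kw{root}$. The \emph{frames} $E$ are
\begin{gather*}
[\,]\,N\quad\kw{fst}[\,]\quad\kw{snd}[\,]\quad\kw{if}([\,];N,N')\quad
\kw{suc}[\,]\quad\kw{rec}([\,];Z,F)\quad\kw{unbox}([\,],F)\\
o([\,],N)\quad o(p,[\,])\quad\letin x{[\,]}N\quad\kw{open}(x.[\,]),
\end{gather*}
where $o$ is $\kw{meet}$, $\kw{join}$ or $\kw{eq}$. If $M\steps M'$ then
$E[M]\steps E[M']$. The last frame evaluates under a name binder. The other
rules follow, with dimensions required to be of the appropriate sorts.

\paragraph{Data and functions}
\begin{gather*}
(\lambda a.M)\,N\steps M[N/a]\qquad
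\kw{fst}\langle M,N\rangle\steps M\qquad\kw{snd}\langle M,N\rangle\steps N\\
\kw{if}(\true;N,N')\steps N\qquad\kw{if}(\false;N,N')\steps N'\qquad
\kw{unbox}(\kw{box}(M),F)\steps F\,M\\
\kw{suc}(\bar n)\steps\overline{n+1}\qquad\kw{rec}(\bar0;Z,F)\steps Z\qquad
\kw{rec}(\overline{n+1};Z,F)\steps F\,\bar n\,(\kw{rec}(\bar n;Z,F))
\end{gather*}

\paragraph{Dimensions}
\begin{gather*}
\kw{meet}(p,q)\steps p\wedge q\qquad\kw{join}(p,q)\steps p\vee q\qquad
\letin xpN\steps N\langle p/x\rangle\\
\kw{eq}(p,p)\steps\true\qquad\kw{eq}(p,q)\steps\false\quad(p\ne q)
\end{gather*}

\paragraph{Roots and patches}
\[ \kw{open}(x.\kw{root}(F,M))\steps F\,(\langle x\rangle M)
   \qquad(x\text{ not free in }F) \]
Finally, $\kw{patch}(M)\steps W$ if $W$ is a numeral or directed dimension
whose free names are free in $M$, and $Mv\steps^*Wv$ for every vertex $v$ of
the set of free names of $M$.

\begin{lemma}[Determinacy]
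A program has at most one reduct, and a value has none. Reduction introduces
no free names and commutes with bijective renaming.
\end{lemma}
\begin{proof}
By induction on the derivation of a step. The rules do not overlap, and in the
rule for $\kw{patch}$ the result $W$ is determined by the constants $Wv$.
\end{proof}

We write $M\Downarrow V$ if $M$ reduces to the value $V$, and $M\asymp N$ if
$M$ and $N$ have a common reduct under $\steps^*$. By determinacy $\asymp$ is
an equivalence relation, frames preserve it, and $M\asymp V$ implies
$M\Downarrow V$. Substitution does \emph{not} preserve it: $\kw{eq}(x,0)$
evaluates to $\false$, while its instance $\kw{eq}(0,0)$ evaluates to $\true$.

\section{Meaning explanations}\label{sec:meanings}

The theory $\T$ is extensional Martin-L\"of type theory, with cumulative
universes $\V_0:\V_1:\cdots$ of pretypes, together with the rules listed in
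Section~\ref{sec:pretypes}. As in \citet{coquand}, we treat its syntax as the
initial category with families having this structure. A stage is a context of
$\T$, with path names of pretype $\I$ and directed names of pretype $\D$. Thus
dimensions are terms, and substitutions of stages are substitutions of $\T$.
The metatheory is ZFC with a sequence of Grothendieck universes.

\begin{definition}\label{def:meaning}
Let $A$ be a pretype in the context $\Psi$. A \emph{meaning} for $A$ consists
of the following, for every $\psi:\Psi'\to\Psi$.
\begin{enumerate}
\item A set of \emph{witnesses} for each term $t$ of $A\psi$, taken up to
$\equiv$. A pair $a=(t,w)$ of a term and one of its witnesses is an
\emph{element at $\psi$}, and we put $\tm a:=t$.
\item Functorial restriction maps $a\mapsto a\psi'$ from elements at $\psi$ to
elements at $\psi\psi'$, such that $\tm{a\psi'}\equiv\tm a\psi'$.
\item A relation $M\rz a$ (``$M$ realizes $a$'') between programs at $\Psi'$
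and elements at $\psi$, such that:
\begin{itemize}
\item[(R1)] if $M\rz a$, then $M\psi'\rz a\psi'$ for every $\psi'$;
\item[(R2)] if for every $\psi'$ there is $N$ with $M\psi'\asymp N$ and
$N\rz a\psi'$, then $M\rz a$.
\end{itemize}
\end{enumerate}
\end{definition}

Meanings restrict along substitutions by reindexing. An element at the
identity of $\Psi$ is called an \emph{element at $\Psi$}. We do not require
every element to have a realizer. Condition (R2) allows different instances of
a program to take unrelated evaluation paths, provided that they all realize
restrictions of one element.

\begin{definition}
By recursion on a context $\Gamma$, an \emph{environment} $\gamma$ at $\Psi$
is a list of elements at $\Psi$, each belonging to the meaning determined by
its predecessors. An \emph{interpretation} of a pretype $A$ in $\Gamma$ assigns
to each $\gamma$ a meaning $A[\gamma]$ for $A\tm\gamma$. An interpretation of
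$t:A$ assigns an element $t[\gamma]$ of $A[\gamma]$ whose term is
$t\tm\gamma$. Both assignments must commute with restriction. An expression
$M$ with variables in $\Gamma$ and no free names \emph{tracks} $t$ if
$M[\vec N/\vec a]\rz t[\gamma]$ whenever $\vec N$ realizes $\gamma$
componentwise.
\end{definition}

The \emph{erasure} $|t|$ of a term drops annotations, replaces pretype formers
by $\star$, and replaces each other constant by the program given for it in
Section~\ref{sec:pretypes}.

\begin{theorem}[Soundness]\label{thm:sound}
Every pretype and term of $\T$ has an interpretation, which depends only on
its class under $\equiv$. The erasure of a term tracks its interpretation.
\end{theorem}

Contexts, pretypes and terms equipped with interpretations form a category
with families that projects onto the syntax. By initiality, it suffices to
interpret each rule by a construction that commutes with restriction, to check
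the equations, and to check that the associated program takes realizers to
realizers. Section~\ref{sec:pretypes} does this. When checking an equation we
compare only witnesses, since the terms agree by the rule being checked.

\subsection{Basic lemmas}

\begin{lemma}[Head expansion]\label{lem:head}
If $N\rz a$ and $M\psi\asymp N\psi$ for every $\psi$, then $M\rz a$.
\end{lemma}
\begin{proof}
Combine (R1) and (R2).
\end{proof}

\begin{lemma}[Generation]\label{lem:gen}
Let $\rhd$ be any relation between programs and elements. Define $M\rz a$ to
mean that for every $\psi$ there is $N$ with $M\psi\asymp N$ and
$N\rhd a\psi$. Then $\rz$ satisfies (R1) and (R2).
\end{lemma}
\begin{proof}
For (R1), compose substitutions. For (R2), note that $N\rz a\psi$ gives
$N\asymp N'$ with $N'\rhd a\psi$, and use transitivity of $\asymp$.
\end{proof}

We call this relation the one \emph{generated} by $\rhd$.

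\section{Pretypes}\label{sec:pretypes}

We describe each meaning at the identity of a stage $\Psi$. Its value at
$\psi$ is given by the same description applied to the restricted data, so the
construction commutes with restriction. A \emph{strict proposition} is a
pretype any two of whose terms are exactly equal.

\subsection{Standard pretypes}

The theory has $\Pi$, $\Sigma$ and unit with their $\eta$-rules, equality
pretypes with reflection, the empty pretype, $\bool$, $\nat$, and the
universes. Binary sums are defined from $\Sigma$ and $\bool$. For each $A$
there is also a strict proposition $\|A\|$ with a map $A\to\|A\|$, through
which any map from $A$ to a strict proposition factors.

\paragraph{Functions and pairs}
A witness for $t:\prod_{a:A}B\,a$ is a family $f$ that assigns to each $\psi$
and each element $a$ of $A$ at $\psi$ an element $f_\psi(a)$ of $B\,a$ with
term $t\psi\,\tm a$, naturally in $\psi$. We put $F\rz f$ if
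$F\psi\,N\rz f_\psi(a)$ whenever $N\rz a$. Condition (R1) is immediate. For
(R2), suppose that each $F\psi\psi'$ is related by $\asymp$ to a realizer $G$
of $f\psi\psi'$. Then $(F\psi\,N)\psi'\asymp G\,(N\psi')$, which realizes
$f_\psi(a)\psi'$, and (R2) for $B$ applies.

A witness for a term of a $\Sigma$ is a pair of witnesses for its projections.
We put $M\rz(a,b)$ if $\kw{fst}(M)\rz a$ and $\kw{snd}(M)\rz b$. Conditions
(R1) and (R2) hold as before, because projections are frames. In both cases the
operations on witnesses are the usual ones for presheaves and satisfy $\beta$
and $\eta$. Eliminations preserve realizers by definition, and introductions do
so by Lemma~\ref{lem:head}.

\paragraph{Equality and universes}
A proof of equality between elements $a$ and $b$ has one witness if they are
the same element, and none otherwise; this validates reflection. The term of
the unit pretype has one witness, and terms of the empty pretype have none. A
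witness for $A:\V_n$ is a meaning for $A$ lying in the $n$th Grothendieck
universe, so that interpreted terms of $\V_n$ are exactly the interpreted
pretypes of that size. In all these cases every program realizes every element.

\paragraph{Booleans and numbers}
A witness for $t$ is a constant $c$ with $t\equiv c$. Realizability is
generated by $c\rhd c$. The eliminators are interpreted by recursion on the
witness. They are realized by $\kw{if}$ and $\kw{rec}$, by the same recursion
and Lemma~\ref{lem:head}.

\paragraph{Truncation}
A term of $\|A\|$ has one witness if $A$ has an element at $\Psi$, and none
otherwise. Realizability is generated by the programs $\kw{box}(N)$ in which
$N$ realizes some element of $A$. Given $f$ from $A$ to a strict proposition,
the eliminator returns $f(a)$, which is independent of $a$ and hence natural.
If $M$ realizes the element of $\|A\|$ and $F\rz f$, then each instance of
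$\kw{unbox}(M,F)$ reduces to a realizer of the corresponding restriction of
$f(a)$. So it realizes $f(a)$ by (R2).

\subsection{Intervals}

\paragraph{Rules}
Let $\J$ range over $\I,\D:\V_0$. There are terms $0,1:\J$, and $0\equiv1$
implies the empty pretype. The pretype $\D$ is a distributive lattice with
bounds $0$ and $1$. We impose two further equations.
\begin{itemize}
\item \emph{Constancy:} $f\,r\equiv f\,s$ for $f:\J\to K$, where $K$ is
$\bool$, $\nat$, or the interval other than $\J$.
\item \emph{Phoa's principle:} $f\,r\equiv f0\vee(f1\wedge r)$ for
$f:\D\to\D$.
\end{itemize}

\paragraph{Meaning}
A witness for $t:\J$ is a dimension $p$ of that sort with $t\equiv p$, so the
elements are just the dimensions. Realizability is generated by $p\rhd p$. The
lattice operations are realized by $\kw{meet}$ and $\kw{join}$. The elements
$0$ and $1$ differ at every stage.

\begin{lemma}\label{lem:names}
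Let $x\notin\Psi$ have sort $\J$. Application to $x$ is a natural bijection
from elements of $\prod_{k:\J}A\,k$ at $\Psi$ to elements of $A\,x$ at
$(\Psi,x)$. Write $\lambda x.a$ for its inverse. If $M\rz a$, then
$\langle x\rangle M\rz\lambda x.a$.
\end{lemma}
\begin{proof}
On terms the bijection is given by $\beta$ and $\eta$. On witnesses,
naturality forces $(\lambda x.a)_\psi(p)=a(\psi,p/x)$, and this formula defines
a natural family. If $N\rz p$, then
$((\langle x\rangle M)\psi\,N)\psi'\asymp M(\psi,p/x)\psi'$ for every $\psi'$.
Now apply (R1) and Lemma~\ref{lem:head}.
\end{proof}

\paragraph{Equations}
By Lemma~\ref{lem:names}, $f$ is determined by the element $f(x)$. In the case
of constancy this is a constant or a dimension of the other sort, so it does
not contain $x$. Phoa's principle holds because every monotone boolean function
satisfies $p=p\langle0/x\rangle\vee(p\langle1/x\rangle\wedge x)$.

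\subsection{Cofibrations}

\paragraph{Rules}
There is a pretype $\F:\V_0$ and a strict proposition $[\varphi]:\V_0$ for each
$\varphi:\F$. If $[\varphi]$ and $[\varphi']$ are logically equivalent, then
$\varphi\equiv\varphi'$. There are four formers, with logical equivalences
\begin{align*}
[r\doteq s]&\leftrightarrow(r\equiv s)\quad(r,s:\J), &
[\varphi\sqcup\varphi']&\leftrightarrow\|[\varphi]+[\varphi']\|,\\
[\varphi\sqcap\chi]&\leftrightarrow\textstyle\sum_{u:[\varphi]}[\chi\,u], &
[\forall_\J\chi]&\leftrightarrow\textstyle\prod_{k:\J}[\chi\,k].
\end{align*}
For $r,s:\D$ we impose \emph{primeness}:
$(r\wedge s\doteq0)\equiv(r\doteq0)\sqcup(s\doteq0)$.

\paragraph{Meaning}
A witness for $\varphi$ is a sieve $S$ on $\Psi$ such that $[\varphi]\psi$ has
a term for each $\psi\in S$. That term has one witness if $\psi\in S$; at other
$\psi$ there are no witnesses. Every program realizes every element of
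$[\varphi]$. Realizability for $\F$ is generated by $\true\rhd(\varphi,S)$ when
$S$ contains the identity, and $\false\rhd(\varphi,S)$ when it does not. Thus a
realizer decides membership in $S$ at every instance.

\paragraph{Formers}
The sieve of $r\doteq s$ consists of the substitutions that equate the two
dimensions, and it is realized by $\kw{eq}$. Let $B$ realize $(\varphi,S)$. The
sieve of $\varphi\sqcup\varphi'$ is the union, realized by
$\kw{if}(B;\true,B')$ for $B'\rz\varphi'$. The sieve of $\varphi\sqcap\chi$
consists of those $\psi\in S$ at which the sieve of $\chi$ contains the
identity. It is realized by $\kw{if}(B;C\,\star,\false)$ for $C\rz\chi$. The
sieve of $\forall_\J\chi$ consists of those $\psi$ for which $(\psi,x/x)$ is in
the sieve of $\chi(x)$, with $x$ fresh. It is realized by
\[ \kw{open}\bigl(x.\,\kw{if}(C\,x;\ \kw{root}(\lambda a.\true,\star),\
   \kw{root}(\lambda a.\false,\star))\bigr). \]
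The two sides of each logical equivalence have elements at the same
substitutions, by Lemma~\ref{lem:names} in the case of $\forall$. All these
elements are realized by every program, except those of
$\|[\varphi]+[\varphi']\|$. For these we use
$\kw{if}(B;\kw{box}\langle\true,\star\rangle,\kw{box}\langle\false,\star\rangle)$.

\paragraph{Equations}
Logically equivalent cofibrations have the same sieve. Primeness holds because
a monotone function is $0$ exactly when it vanishes at the greatest vertex.

\subsection{Realignment}

\paragraph{Rules}
Suppose given $\varphi:\F$, $B:\V_n$, $A:[\varphi]\to\V_n$, and strict
isomorphisms $e:\prod_u(A\,u\cong B)$. Then there are $G:\V_n$ and
$g:G\cong B$ such that $G\equiv A\,u$ and $g\equiv e\,u$ for $u:[\varphi]$.

\paragraph{Meaning}
Let $S$ be the sieve of $\varphi$. At $\psi\in S$ the witnesses of $G$ are
those of $A$. At $\psi\notin S$ the witnesses of $t$ are those of $g\,t$ in
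$B$. We obtain bijections $g$ from elements of $G$ to elements of $B$, given by
$e$ on $S$ and by $(t,w)\mapsto(g\,t,w)$ elsewhere. Define restriction in $G$
so that these bijections are natural. Generate realizability by letting
$N\rhd a$ mean $N\rz a$ in $A$ on $S$, and $N\rz g(a)$ in $B$ elsewhere.

\paragraph{Equations}
On $S$ the restriction maps are those of $A$, because $e$ is natural. The
realizers are also those of $A$, by (R1) and (R2) for $A$. Hence $G$ and $g$
restrict to $A$ and $e$.

\paragraph{Realizers}
Let $C\rz\varphi$ and $H\rz e$, and let $H^+,H^-$ be the projections of
$H\,\star$ that correspond to the two directions of the isomorphism. Then $g$
and its inverse are realized by $\lambda a.\kw{if}(C;H^+a,a)$ and
$\lambda a.\kw{if}(C;H^-a,a)$. Indeed, on $S$ these programs apply realizers of
$e$ and $e^{-1}$. Elsewhere they return their argument, which is related by
$\asymp$ to a realizer of the required element of $B$. The claim follows from
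(R2) for $B$ in one direction and from the definition of $\rz$ for $G$ in the
other.

\subsection{Roots}

A term is \emph{closed} if it is formed in the empty context.

\paragraph{Rules}
For closed $X$ and $R:(\J\to X)\to\V_n$, there are closed terms
\[ \Root_R:X\to\V_n,\qquad
   \varepsilon:\textstyle\prod_{\xi:\J\to X}
   \bigl(\prod_k\Root_R(\xi k)\bigr)\to R\,\xi. \]
We omit the argument $\xi$. For closed $Y$, $\alpha:Y\to X$ and
$f:\prod_{\gamma:\J\to Y}R(\alpha\circ\gamma)$, there is a closed term
$f^\sharp:\prod_{y:Y}\Root_R(\alpha\,y)$. The equations are
\[ \varepsilon(f^\sharp\circ\gamma)\equiv f\,\gamma,\qquad
   (\lambda\gamma.\,\varepsilon(h\circ\gamma))^\sharp\equiv h
   \quad\text{for closed }h:\textstyle\prod_y\Root_R(\alpha\,y). \]

\paragraph{Meaning}
Let $z$ be an element of $X$ at $\Psi$. A witness for $t:\Root_R\,z$ is a family
$c$ that assigns to each $\psi:(\Psi',x)\to\Psi$, with $x$ of sort $\J$, an
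element $c_\psi$ of $R(\lambda x.z\psi)$ at $\Psi'$ whose term is
$\varepsilon(\lambda x.t\psi)$. It must be natural in $\Psi'$ and invariant
under renaming $x$. Restriction is $(c\psi_0)_\psi:=c_{\psi_0\psi}$. We put
\[ M\rz c\quad\text{if}\quad\kw{open}(x.M\psi)\rz c_\psi
   \text{ for every such }\psi. \]
Condition (R1) is immediate. Assume the hypothesis of (R2), fix $\psi$ and
$\psi':\Psi''\to\Psi'$, and choose $N$ with
$M\psi(\psi',x/x)\asymp N\rz c\psi(\psi',x/x)$. Since $\kw{open}(x.[\,])$ is a
frame, $\kw{open}(x.M\psi)\psi'\asymp\kw{open}(x.N)$, which realizes
$c_\psi\psi'$. Now (R2) for $R$ gives $\kw{open}(x.M\psi)\rz c_\psi$.

\paragraph{Elimination}
Put $\varepsilon(d):=d(x)_{\mathrm{id}}$ for fresh $x$. If $M\rz d$, then
$M\,x\rz d(x)$, so $\kw{open}(x.M\,x)$ realizes $\varepsilon(d)$.

\paragraph{Introduction}
Put $f^\sharp(y)_\psi:=f(\lambda x.y\psi)$, which has the required term by the
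first equation of $\T$. If $M\rz y$, then $\kw{root}(|f|,M)\rz f^\sharp(y)$. To
see this, note that $|f|$ has no free names, because $f$ is closed. Therefore
the step
\[ \kw{open}(x.\kw{root}(|f|,M\psi))\steps|f|\,(\langle x\rangle M\psi) \]
is available under every substitution, and Lemmas~\ref{lem:head}
and~\ref{lem:names} apply.

\paragraph{Equations}
We have $\varepsilon(f^\sharp\circ\gamma)=f(\lambda x.\gamma(x))=f(\gamma)$. By
naturality of $h$, we also have
\[ (\lambda\gamma.\,\varepsilon(h\circ\gamma))^\sharp(y)_\psi
   =h(y\psi)_{\mathrm{id}}=h(y)_\psi. \]

\subsection{Patching}\label{sec:patch}

\paragraph{Rules}
For $r,s:\D$, put $\Tot(r,s):=[(r\vee s\doteq s)\sqcup(r\vee s\doteq r)]$. When
$K$ is $\nat$ or $\D$, the constant map $K\to(\Tot(r,s)\to K)$ has a strict
two-sided inverse, written $\pi$.

\paragraph{Meaning}
Let $u$ be an element of $\Tot(r,s)\to K$ at $\Psi$. It gives a natural family
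of elements $u_\psi$ of $K$, indexed by the sieve $S$ of substitutions that make
$r$ and $s$ comparable. Every vertex lies in $S$. If $v\le v'$ are vertices,
the substitution that sends each directed name $y$ to
$v(y)\vee(v'(y)\wedge x)$ also lies in $S$, since the directed dimensions in
one name form a chain. Hence $u_v=u_{v'}$ when $K$ is $\nat$, and
$u_v\le u_{v'}$ when $K$ is $\D$. So there is a unique element $W$ with
$Wv=u_v$ for all vertices $v$. Comparing values at vertices shows that
$u_\psi=W\psi$ for all $\psi\in S$, and that $W$ is natural in $u$.

We put $\pi(u):=W$, which satisfies both inverse laws. We must check that
$\pi\tm u\equiv W$ in $\T$. The constant map is injective in $\T$, so an
equation in $K$ may be proved under the assumption $\Tot(y,y')$, and hence by
cases on $y\le y'$ and $y'\le y$. Doing this for all pairs of directed names,
we may assume that they satisfy $y_1\le\dots\le y_m$ in some order. Let
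$\sigma$ send $y_l$ to $y_1\vee\dots\vee y_l$. Under our assumptions $\sigma$ is
judgmentally the identity. It also belongs to $S$, because its values form a
chain. Thus
\[ \pi\tm u\equiv(\pi\tm u)\sigma\equiv\tm{u_\sigma}\equiv W\sigma\equiv W. \]

\paragraph{Realizers}
Let $M\rz u$. For every $\psi$ and every vertex $v$ of its domain,
$(M\,\star)\psi v\Downarrow W\psi v$. By determinacy, $W\psi$ depends only on
names free in $M\psi$. Therefore $\kw{patch}(M\,\star)\psi\steps W\psi$, and
$\kw{patch}(M\,\star)\rz W$.

\medskip
This completes the list of rules of $\T$ and the proof of
Theorem~\ref{thm:sound}.

\section{Types}\label{sec:types}

Everything in this section is a definition or a derivation within $\T$.

\subsection{Kan types}

A \emph{composition problem} for $P:\I\to\V_n$ consists of $r,r':\I$,
$\varphi:\F$, a tube $u:\prod_{x:\I}[\varphi]\to P\,x$, and a cap $b:P\,r$ that
equals $u\,r$ on $\varphi$. A \emph{solution} is a term of $P\,r'$ that equals
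$u\,r'$ on $\varphi$ and equals $b$ when $r\equiv r'$. A family $A:Y\to\V_n$ is
\emph{Kan} if it comes with an operation solving all composition problems for
$A\circ\gamma$, for all $\gamma:\I\to Y$. We use the following published
construction.

\begin{theorem}[\citealp{abchfl}; \citealp{lops}]\label{thm:kan}
From the standard pretypes and the rules for $\I$, cofibrations, realignment
and $\I$-roots, one can define closed terms $\U_n:\V_{n+1}$ and
$\kw{El}:\U_n\to\V_n$ with these properties.
\begin{enumerate}
\item $\kw{El}$ is Kan, and every closed Kan family $Y\to\V_n$ equals
$\kw{El}\circ\alpha$ for some closed $\alpha:Y\to\U_n$.
\item $\U_n$ has codes for $\Pi$, $\Sigma$, path types, identity types,
$\bool$ and $\nat$, and $\U_n$ itself has a code in $\U_{n+1}$.
\item Identity types are equivalent to path types, function extensionality
holds, and each $\U_n$ is univalent.
\end{enumerate}
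\end{theorem}

The cited construction is carried out axiomatically, with a modality recording
that the arguments of roots are closed. A \emph{type} is a term of some $\U_n$,
and we suppress $\kw{El}$. The words \emph{equivalence}, \emph{fibre},
\emph{proposition} and \emph{set} now have their meanings from homotopy type
theory \citep{hott}.

By constancy, $\D$ is Kan: the cap solves every composition problem. Likewise
$\Tot$ is a Kan family over $\D\times\D$. We regard both as types. Paths in
$\D$ are constant, so $\D$ is a set and $r=s$ is logically equivalent to
$r\equiv s$. We write $r\le s$ for $r\vee s=s$.

\begin{lemma}[Cases]\label{lem:cases}
If a type $P$ is a proposition, then $u:[\varphi]\to P$ and $v:[\varphi']\to P$
yield a map $[\varphi\sqcup\varphi']\to P$. In particular, given
$r\wedge s=0$, a proposition may be proved by cases on $r=0$ and $s=0$.
\end{lemma}
\begin{proof}
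Under $\varphi'$, compose the cap $v$ with the tube on $\varphi$ given by the
path from $v$ to $u$. The result $v'$ equals $u$ wherever both are defined.
Under either cofibration, there is then exactly one term of $P$ that equals $u$
on $\varphi$ and $v'$ on $\varphi'$. Unique existence is a strict proposition,
so it follows from $\|[\varphi]+[\varphi']\|$. The last claim follows by
primeness.
\end{proof}

\begin{lemma}\label{lem:rootkan}
Let $R:(\D\to X)\to\U_n$ be closed, with a closed proof that its values are
propositions. Then $\Root_R$ is a closed Kan family of propositions.
\end{lemma}
\begin{proof}
Let $Y$ be the closed pretype of tuples $(\xi,r,r',\varphi,u,b)$ consisting of
$\xi:\I\to X$ and a composition problem for $\Root_R\circ\xi$. Consider a line
$k\mapsto(\xi_k,r_k,r'_k,\varphi_k,u_k,b_k)$ in $Y$, with $k:\D$. By constancy,
$r_k$ and $r'_k$ do not depend on $k$. We obtain a composition problem from
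$r_0$ to $r'_0$ for $x\mapsto R(\lambda k.\,\xi_k\,x)$, with cofibration
$\forall k.\varphi_k$, tube $\varepsilon(\lambda k.\,u_k\,x)$ and cap
$\varepsilon(\lambda k.\,b_k)$. Let $f$ assign to the line the solution of this
problem.

We claim that $f^\sharp$ solves the original problems. On the closed
subpretype of $Y$ where $\varphi$ holds, both $f^\sharp$ and $u\,r'$ are closed
sections. Every line in this subpretype satisfies $\forall k.\varphi_k$, so the
two sections have the same image under $\varepsilon$. They are equal by the
second equation for roots. The same argument shows that $f^\sharp$ equals $b$
where $r\equiv r'$.

To see that the values are propositions, take for $Y$ the tuples $(z,c,c',x)$
with $c,c':\Root_R\,z$ and $x:\I$. Along a line, $x$ is constant. Let $f$
evaluate at $x$ the given path in $R$ from $\varepsilon(\lambda k.c_k)$ to
$\varepsilon(\lambda k.c'_k)$. As before, $f^\sharp$ equals $c$ where
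$x\equiv0$ and equals $c'$ where $x\equiv1$.
\end{proof}

\subsection{Straight families}

For a proposition $Q$, a type $X$ is \emph{$Q$-null} if the constant map
$X\to(Q\to X)$ is an equivalence. These are the modal types of the open
modality \citep{rss}. They include the contractible types, and are closed
under $\Sigma$, identity types, retracts, and products over any type. A map is
$Q$-null if its fibres are, so such maps are closed under composition and
pullback. We use three further facts.
\begin{itemize}
\item[(N1)] If $Q$ holds, every type is $Q$-null. Hence any product over a type
that maps to $Q$ is $Q$-null.
\item[(N2)] To show that a map $h$ between $Q$-null types is an equivalence, we
may assume $Q$, since $h$ is equivalent to the map $Q\to h$.
\item[(N3)] If $Q'$ implies $Q$, then $Q'$-null types are $Q$-null, by (N1).
\end{itemize}
Write $\up i$, $\down m$ and $[i,m]$ for the subsets of $\D$ defined by
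$i\le k$, by $k\le m$, and by both.

\begin{definition}\label{def:straight}
For $P:\D\to\U_n$, let $\Str(P)$ be the proposition that, for every $i:\D$,
\begin{itemize}
\item[(S1)] the map $\ev_i:(\prod_{k:\up i}P\,k)\to P\,i$ is an equivalence,
and
\item[(S2)] the map $\ev_1:(\prod_{k:\up i}P\,k)\to P\,1$ is $(i=0)$-null.
\end{itemize}
A family $A$ over $\Gamma$ is \emph{straight} if $\Str(A\circ\gamma)$ for every
$\gamma:\D\to\Gamma$.
\end{definition}

Straight families are covariant, by (S1) at $0$, and are closed under
reindexing and fibrewise equivalence. The map $k\mapsto i\vee k$ retracts $\D$
onto $\up i$. So a straight family satisfies (S1) and (S2) along every map
$\up i\to\Gamma$.

\begin{lemma}[End points]\label{lem:ends}
Suppose $\Str(P)$ and $\Str(P')$, and let $h:\prod_k(P\,k\to P'k)$. If $h_0$
and $h_1$ are equivalences, so is every $h_i$.
\end{lemma}
\begin{proof}
By (S1) it suffices to show that the induced map
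$\bar h:\prod_{\up i}P\to\prod_{\up i}P'$ is an equivalence. This map lies over
the equivalence $h_1$. So it is an equivalence exactly when the maps it induces
between fibres of $\ev_1$ are. By (S2) and (N2) we may check this assuming
$i=0$. In that case $\bar h$ is equivalent to $h_0$, by (S1).
\end{proof}

\begin{lemma}[Cones]\label{lem:cone}
Let $P$ be covariant over a set $C$ with a point $c_0$. Let $H:C\to\D\to C$
satisfy $H\,c\,0=c_0$, $H\,c\,1=c$ and $H\,c_0\,t=c_0$. Then
$\ev_{c_0}:(\prod_CP)\to P\,c_0$ is an equivalence.
\end{lemma}
\begin{proof}
For any section $s$ over a line, transport sends $s\,0$ to $s\,1$. In
particular, transport along a constant line is the identity. These two facts
show that $u\mapsto\lambda c.\,(H\,c)_*u$ is a left and a right inverse. No
coherence conditions arise, because $C$ is a set.
\end{proof}

A type $X$ is \emph{discrete} if the constant map $X\to(\D\to X)$ is an
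equivalence. By constancy, $\bool$ and $\nat$ are discrete.

\begin{lemma}[Closure]\label{lem:closure}
The following families are straight.
\begin{enumerate}
\item A constant family with discrete value.
\item $z\mapsto\prod_{t:X}A_t\,z$, for a fixed type $X$ and straight families
$A_t$.
\item $z\mapsto\sum_{a:Az}B(z,a)$, for $A$ straight over $\Gamma$ and $B$
straight over $\sum_\Gamma A$.
\item $(z,a,b)\mapsto(a=b)$ over $\sum_z(A\,z\times A\,z)$, for $A$ straight.
\item The \emph{guarded} family $z\mapsto(r\,z=0\to A\,z)$, for $A$ straight
and $r:\Gamma\to\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\gamma:\D\to\Gamma$ and $i:\D$.

(1) The constant map $X\to(\up i\to X)$ is a retract of $X\to(\D\to X)$, hence
an equivalence. So both evaluation maps are equivalences.

(2) Each evaluation map is a product of evaluation maps for the $A_t$.

(3) A section over $\up i$ is a section $a$ of $A\circ\gamma$ together with a
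section of $B$ along $(\gamma,a):\up i\to\sum_\Gamma A$. Evaluation at a point
factors as evaluation of the second component, followed by evaluation of the
first. The fibres of these two maps are fibres of the evaluation maps for $B$
and for $A$, respectively. Both conditions follow by composition.

(4) By function extensionality, the evaluation maps are the actions on paths of
the evaluation maps for $A$. The fibres of such an action are identity types of
fibres of the original map.

(5) Put $P:=A\circ\gamma$, $\rho:=r\circ\gamma$ and
$C:=\{k:\up i\mid\rho\,k=0\}$. The two evaluation maps are
\[ (\rho\,i=0\to P\,i)\ \longleftarrow\ \textstyle\prod_CP\
   \longrightarrow\ (\rho\,1=0\to P\,1). \]
By Phoa's principle, $\rho$ is monotone and $\rho1\wedge i\le\rho\,i$. Let $Q$
be the proposition $\rho\,i=0$. By monotonicity and (N1), all three types are
$Q$-null. Hence so is each fibre $Z$ of the right-hand map, and so is
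$(i=0)\to Z$. By (N2), we may therefore assume $Q$ in proving both (S1) and
(S2).

Now $i$ belongs to $C$, and $H\,k\,t:=i\vee(k\wedge t)$ stays in $C$ by
monotonicity. Lemma~\ref{lem:cone} gives (S1). For (S2), we have
$\rho1\wedge i=0$, so Lemma~\ref{lem:cases} leaves two cases. If $i=0$, every
type is $(i=0)$-null. If $\rho1=0$, then $\rho$ vanishes everywhere, and the
claim is (S2) for $P$.
\end{proof}

\subsection{Spaces}

\paragraph{Formation}
By Lemma~\ref{lem:rootkan} and Theorem~\ref{thm:kan}, the $\D$-root of $\Str$
is a family of propositions $\Space:\U_n\to\U_n$. We define
\[ \Sp_n:=\textstyle\sum_{A:\U_n}\Space(A). \]

\paragraph{Elimination}
The tautological family over $\Sp_n$ is straight, by $\varepsilon$.

\paragraph{Introduction}
If $A:\Gamma\to\U_n$ is closed and $f$ is a closed proof that it is straight,
then $f^\sharp$ proves $\prod_z\Space(A\,z)$.

\medskip
A \emph{subuniverse} is a subtype of some $\U_n$. By univalence,
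identifications in a subuniverse are equivalences. Call a subuniverse
\emph{admissible} if it is closed under $\Sigma$, identity types, and guards
$A\mapsto(r=0\to A)$ for $r:\D$.

\begin{lemma}\label{lem:spaces}
$\Sp_n$ is admissible. It contains each closed type in $\U_n$ that has a closed
proof of discreteness, and is closed under products indexed by a closed type
$X:\U_n$.
\end{lemma}
\begin{proof}
Apply the introduction rule to the generic instance of each operation. The
respective closed bases are
\[ \textstyle\sum_{A:\Sp_n}(A\to\Sp_n),\qquad\sum_{A:\Sp_n}A\times A,\qquad
   \D\times\Sp_n,\qquad1,\qquad X\to\Sp_n. \]
The families from which the generic instance is built are reindexings of the
tautological family, or constant and discrete. So the instance is straight by
Lemma~\ref{lem:closure}.
\end{proof}

\subsection{Directed univalence}

\begin{theorem}\label{thm:dua}
Let $\mathcal C$ be an admissible subuniverse whose tautological family is
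straight. Then $\mathcal C$ is directed univalent, Segal and Rezk.
\end{theorem}

\begin{proof}
\emph{Arrows.} For $P:\D\to\mathcal C$, let $\tau_i:P\,i\to P\,1$ be
$\ev_1\circ\ev_i^{-1}$. Then $\tau_0$ is transport and $\tau_1$ is homotopic to
the identity. It suffices to show that
\[ (\D\to\mathcal C)\longrightarrow\textstyle\sum_{A,B:\mathcal C}(A\to B),
   \qquad P\longmapsto(P0,P1,\tau_0) \]
is an equivalence, since directed univalence is the corresponding statement
about the fibres over $\mathcal C\times\mathcal C$. For $f:A\to B$, define
\[ \Gl(f)\,i:=\textstyle\sum_{b:B}\bigl(i=0\to\kw{fib}_f(b)\bigr), \]
which lies in $\mathcal C$ by admissibility. We show that $\Gl$ is an inverse
on both sides.

Put $s_i(a):=(f\,a,\lambda\_.\,(a,\refl))$. The map $s_0:A\to\Gl(f)\,0$ is an
equivalence, because $0=0$ is contractible. The first projection
$\Gl(f)\,1\to B$ is an equivalence, because $1=0$ is empty. Since
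$i\mapsto s_i(a)$ is a section, transport takes $s_0(a)$ to $s_1(a)$, whose
first component is $f\,a$. By univalence, $\Gl(f)$ is sent to $(A,B,f)$.

Conversely, given $P$, define $\theta_i:P\,i\to\Gl(\tau_0)\,i$ as follows. The
first component of $\theta_i(u)$ is $\tau_iu$. The second is defined by path
induction on $i=0$ to be $(u,\refl)$. Then $\theta_0$ is homotopic to $s_0$,
and $\theta_1$ followed by the first projection is $\tau_1$. So $\theta_0$ and
$\theta_1$ are equivalences. By Lemma~\ref{lem:ends} every $\theta_i$ is an
equivalence, and $P=\Gl(\tau_0)$.

\emph{The Segal condition.} By the first part, it suffices to show that
$\Delta^2\to\mathcal C$ is equivalent to the type of diagrams
$A\xrightarrow{f}B\xrightarrow{g}C$ in $\mathcal C$, by the map that takes the
three vertices and the transports along the two edges. Define
\[ \Gl(f,g)(i,j):=\textstyle\sum_{c:C}\Bigl(j=0\to
   \sum_{(b,p):\kw{fib}_g(c)}\bigl(i=0\to\kw{fib}_f(b)\bigr)\Bigr), \]
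which again lies in $\mathcal C$. Each $a:A$ gives a section
\[ \bigl(g(f\,a),\ \lambda\_.\,((f\,a,\refl),\lambda\_.\,(a,\refl))\bigr) \]
over all of $\Delta^2$. Each $b:B$ gives a section
$(g\,b,\lambda\_.\,((b,\refl),!))$ over the edge $i=1$, where $!$ is the map
out of the empty type. Evaluating these sections at $(0,0)$ and $(1,0)$,
respectively, gives equivalences $e_A$ and $e_B$ from $A$ and $B$. The first
projection at $(1,1)$ is an equivalence with $C$. The sections show that under
these equivalences the two transports are $f$ and $g$. This proves one inverse
law.

For the other, let $P:\Delta^2\to\mathcal C$. Condition (S1) along
$k\mapsto(k,j)$ on $\up i$ gives $\sigma_{ij}:P(i,j)\to P(1,j)$. Along the edge
$i=1$ it gives $\tau_j:P(1,j)\to P(1,1)$. The two transports are
$f:=\sigma_{00}$ and $g:=\tau_0$. Define $\Theta:P(i,j)\to\Gl(f,g)(i,j)$ by
\[ \Theta(u):=\Bigl(\tau_j\sigma_{ij}u,\ \lambda(j=0).\,
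   \bigl((\sigma_{i0}u,\refl),\ \lambda(i=0).\,(u,\refl)\bigr)\Bigr), \]
where the two abstractions denote path inductions. At $(0,0)$ this is $e_A$,
and at $(1,0)$ it is $e_B\circ\sigma_{10}$. At $(1,1)$ its first component is
$\tau_1\sigma_{11}$. Since $\sigma_{1j}$ and $\tau_1$ are homotopic to
identities, $\Theta$ is an equivalence at all three vertices. Reindex along the
retraction $(i,j)\mapsto(i,i\wedge j)$ of $\D^2$ onto $\Delta^2$, which sends
corners to vertices. Apply Lemma~\ref{lem:ends} in $j$ for $i=0$ and $i=1$, and
then in $i$. It follows that $\Theta$ is an equivalence everywhere, so
$P=\Gl(f,g)$.

\emph{The Rezk condition.} Identity arrows have identity transport. For a
triangle $P$, every $u:P(0,0)$ extends to a section over $\Delta^2$, by
Lemma~\ref{lem:cone} with $H(i,j)\,t:=(i\wedge t,j\wedge t)$. Transport
preserves the values of this section, so transport along the diagonal is the
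composite of the other two transports. Thus the equivalence
$\hom_{\mathcal C}(A,B)\simeq(A\to B)$ preserves identities and composition. It
therefore identifies arrows having a left and a right inverse with
equivalences $A\simeq B$. The resulting map from $A=B$ to $A\simeq B$ sends
$\refl$ to the identity, and so is an equivalence by univalence.
\end{proof}

The theorem applies to $\Sp_n$. We do not claim that every covariant family is
straight, but no admissible subuniverse could have done without (S2).

\begin{proposition}\label{prop:largest}
If a closed subuniverse $\mathcal C$ of $\U_n$ has closed proofs of
admissibility and directed univalence, then it is contained in $\Sp_n$.
\end{proposition}
\begin{proof}
The members of $\mathcal C$ are discrete, by covariance along constant lines.
The proof that $\Gl(f)$ is sent to $(A,B,f)$ used only covariance. So, by
directed univalence, every line in $\mathcal C$ is equal to some $\Gl(f)$. This
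is straight by Lemma~\ref{lem:closure}, and the introduction rule applies.
\end{proof}

\begin{remark}
Spaces need not be sets. Let $R(P)$ say that every
$\ev_k:(\prod_\D P)\to P\,k$ is an equivalence, and put
$K:=\sum_{A:\U_n}\Root_R(A)$. Every line in $K$ is fibrewise equivalent to the
constant line at its source, so $K$ is discrete and belongs to $\Sp_{n+1}$. It
contains $\bool$, at which negation gives a nontrivial loop.
\end{remark}

\subsection{Simplicial types}

It remains to make the interval totally ordered. A type is \emph{simplicial} if
it is $\Tot(r,s)$-null for all $r,s:\D$. Let $\U_n^s$ and $\Sp_n^s$ consist of
the simplicial members of $\U_n$ and $\Sp_n$. Lemma~\ref{lem:cases} gives
\emph{totality}: a simplicial proposition may be proved by cases on $r\le s$
and $s\le r$.

\begin{lemma}\label{lem:simp}
Simplicial types are closed under $\Pi$, $\Sigma$ and identity types. They
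include $\D$, $\nat$, $\bool$, the unit and empty types, and $\U_n^s$.
\end{lemma}
\begin{proof}
The closure properties hold for null types. Section~\ref{sec:patch} covers $\D$
and $\nat$. The booleans are a retract of $\nat$, and the empty type is
equivalent to an identity type of $\nat$. For $Q:=\Tot(r,s)$, the constant map
$\U_n^s\to(Q\to\U_n^s)$ has the inverse $B\mapsto\prod_{q:Q}B\,q$. Indeed
$(Q\to A)\simeq A$ for simplicial $A$, and $\prod_{q'}B\,q'\simeq B\,q$ for each
$q:Q$.
\end{proof}

\begin{lemma}[Concatenation]\label{lem:concat}
Let $P:\D\to\U_n^s$ and $m:\D$. If the restrictions of $P$ to $\down m$ and
$\up m$ are straight families, then $\Str(P)$.
\end{lemma}
\begin{proof}
Fix $i$. Conditions (S1) and (S2) are simplicial propositions, so we may compare
$i$ with $m$. If $m\le i$, they hold because $\up i\subseteq\up m$. Suppose that
$i\le m$.

For each $k$, the type $P\,k$ is the pullback of $(k\le m\to P\,k)$ and
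$(m\le k\to P\,k)$ over $(k=m\to P\,k)$. This statement is a simplicial
proposition, and it is immediate if either inequality holds. Taking the product
over $k:\up i$ gives
\[ \textstyle\prod_{\up i}P\ \simeq\
   \bigl(\prod_{[i,m]}P\bigr)\times_{P\,m}\bigl(\prod_{\up m}P\bigr). \]
The map $\prod_{\up m}P\to P\,m$ is an equivalence by (S1). The map
$\prod_{[i,m]}P\to P\,i$ is an equivalence by Lemma~\ref{lem:cone}. Together
these give (S1) at $i$.

For (S2), factor $\ev_1$ as $\prod_{\up i}P\to\prod_{\up m}P\to P\,1$. The
second map is $(m=0)$-null, and hence $(i=0)$-null by (N3). The first is a
pullback of $\ev_m:\prod_{[i,m]}P\to P\,m$. Precomposition with
$k\mapsto k\wedge m$ gives a map
$\prod_{[i,m]}P\to\prod_{k:\up i}P(k\wedge m)$. It commutes with the
equivalences $\ev_i$, so it is an equivalence, and it identifies $\ev_m$ with
$\ev_1$. The latter is $(i=0)$-null because $P$ is straight over $\down m$.
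\end{proof}

\begin{theorem}\label{thm:simp}
The type $\Sp_n^s$ is simplicial.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:simp}, it suffices to show that the proposition $\Space(A)$
is simplicial for $A:\U_n^s$. That is, we must derive it from
$\Tot(r,s)\to\Space(A)$. We apply the introduction rule over the closed type
\[ \textstyle\sum_{A:\U_n^s}\sum_{r,s:\D}\bigl(\Tot(r,s)\to\Space(A)\bigr). \]
A line in this type gives $P:\D\to\U_n^s$ and $r,s:\D\to\D$ such that $P\,k$ is
a space wherever $r\,k$ and $s\,k$ are comparable. We must prove $\Str(P)$,
which is a simplicial proposition. By totality and symmetry, assume
$r0\le s0$, and compare $r1$ with $s1$.

If $r1\le s1$, Phoa's principle gives $r\,k\le s\,k$ for all $k$. Then $P$ is a
line in $\Sp_n$, and the elimination rule applies. If $s1\le r1$, put $m:=s0$,
so that $r0\le m\le s1\le r1$. Then
\begin{align*}
r\,k&=r0\vee(r1\wedge k)\le m\le s\,k &&\text{for }k\le m,\\
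s\,k&=m\vee(s1\wedge k)\le r1\wedge k\le r\,k &&\text{for }m\le k.
\end{align*}
So the restrictions of $P$ to $\down m$ and $\up m$ factor through $\Sp_n$, and
Lemma~\ref{lem:concat} applies.
\end{proof}

\section{Summary}

All of Section~\ref{sec:types} takes place within $\T$, so
Theorem~\ref{thm:sound} applies to every term that uses its constructions.

\begin{theorem}[Canonicity]\label{thm:canonicity}
If $t$ is a closed term of $\bool$ or $\nat$ in $\T$, there is a unique
constant $c$ such that $t\equiv c$ in $\T$. Moreover $|t|\Downarrow c$.
\end{theorem}
\begin{proof}
Interpret $t$ at the empty stage. Its witness is a constant $c$ with
$t\equiv c$. Since $|t|\rz c$, we have $|t|\asymp c$, and so
$|t|\Downarrow c$. Distinct constants have distinct interpretations, so they
are not judgmentally equal.
\end{proof}

\begin{theorem}[Directed type theory]\label{thm:main}
The simplicial types of $\T$ satisfy the rules of homotopy type theory with
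$\Pi$, $\Sigma$, identity types, $\bool$, $\nat$ and univalent universes
$\U_n^s$. They include a totally ordered set $\D$ with distinct least and
greatest elements. For every $n$ they include a subuniverse $\Sp_n^s$ of
$\U_n^s$ with these properties.
\begin{enumerate}
\item It is Segal and Rezk, and its tautological family is covariant.
\item Transport is an equivalence $\hom_{\Sp_n^s}(A,B)\simeq(A\to B)$.
\item It contains $\bool$ and $\nat$, and is closed under $\Sigma$, identity
types, guards, and products over closed types in $\U_n$.
\item Every closed family in $\U_n^s$ with a closed proof of straightness
factors through it.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertions are Lemma~\ref{lem:simp}, totality and
Theorem~\ref{thm:simp}; a subuniverse of a univalent universe is univalent.
Item~(3) combines Lemmas~\ref{lem:spaces} and~\ref{lem:simp}. In particular
$\Sp_n^s$ is admissible, and its tautological family is straight, so
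Theorem~\ref{thm:dua} gives (1) and (2). Item~(4) is the introduction rule.
\end{proof}

In rule notation, writing $\Sp$ for $\Sp_n^s$ and $\kw{dua}$ for the inverse of
transport, the following are derivable in any context.
\[
\frac{p:\hom_{\Sp}(A,B)}{p_*:A\to B}\qquad
\frac{A,B:\Sp\quad f:A\to B}{\kw{dua}(f):\hom_{\Sp}(A,B)}\qquad
\kw{dua}(f)_*=f\qquad\kw{dua}(p_*)=p
\]
For example, let $F:\Sp\to\Sp$ and $f:A\to B$ be any closed terms. Transport
along the image of $\kw{dua}(f)$ under $F$ is a function $F\,A\to F\,B$, and by
Theorem~\ref{thm:canonicity} every closed boolean or numerical observation of
this function evaluates. In the simplest case,
$\kw{dua}(\lambda a.\true)_*(\false)$ transports along an arrow from $\bool$ to
$\bool$ that has no inverse. This term is joined to $\true$ by a path. Paths in
$\bool$ are constant, so it is judgmentally equal to $\true$, and its erasure
evaluates to $\true$.

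\begin{thebibliography}{99}

\bibitem[Angiuli et~al.(2016)]{ahw}
C.~Angiuli, R.~Harper, and T.~Wilson. Computational higher type theory I:
Abstract cubical realizability. arXiv preprint, April 2016.

\bibitem[Angiuli et~al.(2018)]{afh}
C.~Angiuli, K.-B. Hou (Favonia), and R.~Harper. Cartesian cubical computational
type theory: Constructive reasoning with paths and equalities. In \emph{CSL},
2018.

\bibitem[Angiuli et~al.(2021)]{abchfl}
C.~Angiuli, G.~Brunerie, T.~Coquand, R.~Harper, K.-B. Hou (Favonia), and D.~R.
Licata. Syntax and models of Cartesian cubical type theory. \emph{Mathematical
Structures in Computer Science}, 31(4):424--468, 2021.

\bibitem[Cavallo et~al.(2026)]{crs}
E.~Cavallo, E.~Riehl, and C.~Sattler. Directed univalence for simplicial objects
in an $\infty$-topos. arXiv:2607.02420, 2026.

\bibitem[Cohen et~al.(2018)]{cchm}
C.~Cohen, T.~Coquand, S.~Huber, and A.~M\"ortberg. Cubical type theory: A
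constructive interpretation of the univalence axiom. In \emph{TYPES 2015}, 2018.

\bibitem[Coquand(2019)]{coquand}
T.~Coquand. Canonicity and normalization for dependent type theory.
\emph{Theoretical Computer Science}, 777:184--191, 2019.

\bibitem[Coquand et~al.(2021)]{cobar}
T.~Coquand, F.~Ruch, and C.~Sattler. Constructive sheaf models of type theory.
\emph{Mathematical Structures in Computer Science}, 31(9), 2021.

\bibitem[Coquand et~al.(2022)]{chs22}
T.~Coquand, S.~Huber, and C.~Sattler. Canonicity and homotopy canonicity for
cubical type theory. \emph{Logical Methods in Computer Science}, 18(1), 2022.

\bibitem[Coquand et~al.(2026)]{chs26}
T.~Coquand, J.~H\"ofer, and C.~Sattler. Constructive higher sheaf models with
applications to synthetic mathematics. arXiv:2605.15126, 2026.

\bibitem[Gratzer et~al.(2024)]{gwb}
D.~Gratzer, J.~Weinberger, and U.~Buchholtz. Directed univalence in simplicial
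homotopy type theory. arXiv:2407.09146, 2024.

\bibitem[Gratzer et~al.(2026)]{gwbcat}
D.~Gratzer, J.~Weinberger, and U.~Buchholtz. The $\infty$-category of
$\infty$-categories in simplicial type theory. arXiv:2602.02218, 2026.

\bibitem[Huber(2019)]{huber}
S.~Huber. Canonicity for cubical type theory. \emph{Journal of Automated
Reasoning}, 63:173--210, 2019.

\bibitem[Licata et~al.(2018)]{lops}
D.~R. Licata, I.~Orton, A.~M. Pitts, and B.~Spitters. Internal universes in
models of homotopy type theory. In \emph{FSCD}, 2018.

\bibitem[Orton and Pitts(2018)]{op}
I.~Orton and A.~M. Pitts. Axioms for modelling cubical type theory in a topos.
\emph{Logical Methods in Computer Science}, 14(4), 2018.

\bibitem[Riehl and Shulman(2017)]{rs}
E.~Riehl and M.~Shulman. A type theory for synthetic $\infty$-categories.
\emph{Higher Structures}, 1(1):147--224, 2017.

\bibitem[Rijke et~al.(2020)]{rss}
E.~Rijke, M.~Shulman, and B.~Spitters. Modalities in homotopy type theory.
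\emph{Logical Methods in Computer Science}, 16(1), 2020.

\bibitem[Riley(2024)]{riley}
M.~Riley. A type theory with a tiny object. arXiv:2403.01939, 2024.

\bibitem[Univalent Foundations Program(2013)]{hott}
The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent
Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem[Weaver and Licata(2020)]{wl}
M.~Z. Weaver and D.~R. Licata. A constructive model of directed univalence in
bicubical sets. In \emph{LICS}, 2020.

\end{thebibliography}
\end{document}
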